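\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{tma}{Theorem}[section]
\newtheorem{prop}[tma]{Proposition}
\newtheorem{lema}[tma]{Lemma}
\newtheorem{cor}[tma]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}[tma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\w}{\omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{center}
{\Large\bf Nonlinear systems of stochastic Poisson equations:}\\[1mm]
{\Large\bf hitting probabilities and capacity}
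\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\em Abstract.} Let $u$ be the $\R^d$-valued solution of a system of semilinear Poisson equations with additive white noise on a bounded domain of $\R^k$. The drift is a $\cC^2$ function of polynomial growth that satisfies a monotonicity condition. For $k=3$, we show that the probability that $u$ hits a bounded set $A$ is comparable, from above and from below, to the Bessel-Riesz capacity $\Capa_{d-6}(A)$. The polar sets are therefore exactly the sets of zero capacity. The upper bound replaces the Hausdorff measure in a theorem of Sanz-Sol\'e and Viles, and is new even for the linear system. It follows from a criterion that uses no Markov property and that also identifies the polar sets of fractional Brownian motion. For $k=1,2$ and $d>k$, we give bounds for the nonlinear system and prove that no capacity with a radial nonincreasing kernel gives a two-sided estimate.
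\medskip

\noindent{\em Keywords:} Stochastic Poisson equations; hitting probabilities; capacity; polar sets; fractional Brownian motion.
\smallskip

\noindent{\em AMS Subject Classification.} {\sl Primary:} 60H15, 60J45; {\sl Secondary:} 60G60, 60G22, 60H07.

\section{Introduction}

Fix $k\in\{1,2,3\}$ and a bounded domain $D\subset\R^k$ with $\cC^2$ boundary (an interval if $k=1$). We study the $\R^d$-valued random field $u$ that solves
\begin{equation}\label{eq}
-\Delta u(x)+f(u(x))=g(x)+\sigma\dot W(x),\quad x\in D,\qquad u_{|\partial D}=0.
\end{equation}
Here $\dot W$ is a vector of $d$ independent white noises on a complete probability space, $\sigma$ is an invertible $d\times d$ matrix, $g\in L^2(D;\R^d)$ and $f:\R^d\to\R^d$.

Our aim is to determine the size of $\P\{u(I)\cap A\ne\emptyset\}$, where $I\subset D$ is a compact set of positive Lebesgue measure and $A\subset[-N,N]^d$ is a Borel set. For $d=1$, the equation goes back to \cite{BP,DM}. Sanz-Sol\'e and Viles \cite{SSV} raised the hitting problem for systems. For $f=g=0$, $k=3$ and $D$ the unit ball, they proved that
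\begin{equation}\label{old}
c\,\Capa_{d-6}(A)\le \P\{u(I)\cap A\ne\emptyset\}\le C\,\mathcal H_{d-6}(A),
\end{equation}
where $\Capa$ is the Bessel-Riesz capacity and $\mathcal H$ the Hausdorff measure. They also obtained the analogous bounds for $k=1$ and an upper bound for $k=2$. They left open the case of a nonlinear $f$, as well as the polarity of points in the critical dimension.

The main result of this paper is that, for $k=3$,
\begin{equation}\label{new}
c\,\Capa_{d-6}(A)\le \P\{u(I)\cap A\ne\emptyset\}\le C\,\Capa_{d-6}(A)
\end{equation}
(Theorems \ref{t-upper} and \ref{t-lower}). This holds for all $d$, $D$, $g$, $\sigma$ as above, and for every $f$ of class $\cC^2$ that has derivatives of polynomial growth and satisfies the monotonicity condition of \cite{SSV}. An example is $f(a)=|a|^2a$. The function $f$ need not be a gradient.

Estimates with a capacity on both sides originate in Kakutani's work on Brownian motion \cite{Ka}. They are known for the Brownian sheet \cite{KS} and for reduced hyperbolic systems \cite{DN}, where multiparameter martingales are available. Without a structure of this kind, the general results have the form \eqref{old}: see \cite{BLX,DSS,HS} for Gaussian fields and \cite{DKN,DNP} for nonlinear heat equations. The gap has been narrowed by means of Talagrand's covering method \cite{Ta}. It gives the polarity of points in the critical dimension \cite{DMX,HLX}, and the polarity of sets whose neighbourhoods have small volume \cite{LSXY,LX}. The recent paper \cite{HLX} records that, apart from the Brownian sheet, the problem of determining the polar sets of Gaussian random fields has not been completely resolved. To our knowledge, the upper bound in \eqref{new} is new even when $f=0$, and so is its analogue for fractional Brownian motion (Corollary \ref{c-fbm}).

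The paper is organized as follows. In Section \ref{s2} we solve \eqref{eq} for drifts of polynomial growth and show that the solution is a differentiable function of the noise. Section \ref{s3} deals with the oscillations of $u$. For $k=3$, we show that they are unlikely to be large at most of the scales in any prescribed finite set. In Section \ref{s4} we prove an integration by parts formula for the law of $u$ and deduce bounds on densities. This takes the place of the Girsanov density, whose integrability was the obstacle pointed out in \cite{SSV}. Section \ref{s5} contains the results on hitting probabilities. Besides \eqref{new}, it gives bounds of the type \eqref{old} for the nonlinear system with $k=1,2$, and shows that the analogue of \eqref{new} is false in these dimensions when $d>k$.

The upper bound in \eqref{new} comes from a general criterion, Theorem \ref{t-crit}. For a Markov process, one stops at the first visit to $A$ and estimates the time spent near $A$ afterwards. We take instead the lexicographically first point $x^*$ that is mapped into $A$. Adding a bump function located to the right of $x^*$ changes neither $x^*$ nor $u(x^*)$, and this observation replaces the strong Markov property. It is effective only at the scales where $u$ oscillates moderately near $x^*$. A first moment argument then shows that these scales carry a fixed part of the equilibrium potential at $u(x^*)$, outside an event whose probability is at most a multiple of the capacity.

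We close with the limits of these results. The two derivatives of $f$ are used for the integration by parts formula, and we do not know whether \eqref{new} holds for a merely continuous $f$. For $k=1,2$ and $d>k$, we do not characterize the polar sets. Multiplicative noise is not considered.

\section{Existence and uniqueness of the solution}\label{s2}

Let $H=L^2(D;\R^d)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Let $\cS$ be the space of continuous functions $\bar D\to\R^d$ that vanish on $\partial D$, with norm $\|\cdot\|_\infty$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $W(h)$, $h\in H$, for the Wiener integral. The constants $c,C\in(0,\infty)$ may change from line to line, and never depend on the target set $A$.

Let $Gh(x)=\int_DG_D^k(x,y)h(y)dy$ be the Green operator of $-\Delta$ with Dirichlet boundary conditions. It is bounded from $H$ to $W^{2,2}\cap W_0^{1,2}$ (\cite[Theorem 8.12]{GT}). Since $W^{2,2}(D)\subset\cC^{1/2}(\bar D)$ for $k\le3$, the operator $G:H\to\cS$ is compact. For the same reason,
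\[
v(x)=\int_DG_D^k(x,y)W(dy)
\]
defines a Gaussian random element of $\cS$. The unit ball of its Cameron-Martin space is $\{Gh:\|h\|\le1\}$. Set
\[
w=Gg+\sigma v,\qquad T(\w)=\w+G(f(\w)),\quad\w\in\cS.
\]
A (mild) solution of \eqref{eq} is an $\cS$-valued random variable $u$ such that $T(u)=w$.

Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$ on $D$. The following assumptions are in force throughout the paper.
\begin{description}
\item[(M)] There is $L\in[0,\lambda_1)$ such that $(f(a)-f(b))\cdot(a-b)\ge-L|a-b|^2$ for all $a,b\in\R^d$.
\item[(R)] $f$ is of class $\cC^2$, and $f$, $f'$, $f''$ have at most polynomial growth.
\end{description}
They imply that $z\cdot f'(a)z\ge-L|z|^2$ for all $a,z\in\R^d$.

\begin{lema}\label{l-lin}
Let $V$ be a bounded measurable matrix-valued function on $D$ such that $z\cdot V(x)z\ge-L|z|^2$ for all $x,z$. For each $h\in H$, the equation $\zeta+G(V\zeta)=Gh$ has a unique solution $\zeta\in\cS$. Moreover $\|\zeta\|_\infty\le C\|h\|$, with $C$ independent of $V$.
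\end{lema}

\begin{proof}
The equation is equivalent to $-\Delta\zeta+V\zeta=h$, $\zeta\in W_0^{1,2}$. By the Lax-Milgram theorem it has a unique solution. This solution lies in $W^{2,2}$, and $\|\zeta\|\le(\lambda_1-L)^{-1}\|h\|$. As in the proof of Kato's inequality, put $\zeta_\eps=(|\zeta|^2+\eps^2)^{1/2}$. Then $\zeta_\eps-\eps\in W_0^{1,2}$ and
\[
-\Delta\zeta_\eps\le-\zeta\cdot\Delta\zeta/\zeta_\eps\le|h|+L|\zeta|.
\]
The weak maximum principle gives $\zeta_\eps-\eps\le G(|h|+L|\zeta|)\le C\|h\|$. Let $\eps\to0$.
\end{proof}

\begin{tma}\label{t-ex}
The map $T$ is a $\cC^1$ diffeomorphism of $\cS$, and
\begin{equation}\label{stab}
T(\w_1)-T(\w_2)=Gh\quad\Longrightarrow\quad\|\w_1-\w_2\|_\infty\le C\|h\|.
\end{equation}
The inverse $\Psi$ of $T$ and its derivative $\Psi'$ have polynomial growth, and
\begin{equation}\label{der}
\|\Psi'(b)Gh\|_\infty\le C\|h\|,\qquad b\in\cS,\ h\in H.
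\end{equation}
In particular, $u=\Psi(w)$ is the unique solution of \eqref{eq}, and $\|u\|_\infty$ has moments of all orders.
\end{tma}

\begin{proof}
Lemma \ref{l-lin} with $V=\int_0^1f'(\w_2+t(\w_1-\w_2))dt$ gives \eqref{stab}. Hence $T$ is one-to-one. If $T(\w)=b$, then $T(\w)-T(b)=-G(f(b))$, so that
\begin{equation}\label{apriori}
\|\w-b\|_\infty\le C\|f(b)\|.
\end{equation}
The map $T$ is $\cC^1$, with $T'(\w)\zeta=\zeta+G(f'(\w)\zeta)$. The equation $T'(\w)\zeta=b$ can be written as $T'(\w)(\zeta-b)=-G(f'(\w)b)$. By Lemma \ref{l-lin}, $T'(\w)$ has an inverse of norm at most $1+C\|f'(\w)\|_\infty$. Thus $T$ is a local diffeomorphism and its range is open.

Suppose that $T(\w_n)\to b$. By \eqref{apriori} the sequence $(\w_n)$ is bounded. Since $G$ is compact, $\w_n=T(\w_n)-G(f(\w_n))$ has a convergent subsequence. So the range is also closed, and $T$ is onto. The growth bounds follow from \eqref{apriori} and the bound on $T'(\w)^{-1}$. Finally, \eqref{der} is Lemma \ref{l-lin} with $V=f'(\Psi(b))$.
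\end{proof}

\section{Properties of the solution}\label{s3}

In this section we estimate the oscillations $\osc(u;U)=\sup_{x,y\in U}|u(x)-u(y)|$, first at one scale and then at many scales simultaneously. For $t>0$, set
\[
\tau(t)=\begin{cases}t,&k=1,\\ t\,(\log(e+1/t))^{1/2},&k=2,\\ t^{1/2},&k=3.\end{cases}
\]
This function is increasing. For $0<s\le1$, we have $\tau(st)\le Cs^{1/2}\tau(t)$ in all three cases, and $\tau(st)\le Cs^{3/4}\tau(t)$ if $k=1,2$.

We use the following form of Dudley's entropy bound. Let $V$ be a continuous centered Gaussian field on a set $U\subset\R^k$ of diameter at most $t$, and let $0<\xi<1$. Then
\begin{equation}\label{dudley}
\|V(x)-V(y)\|_2\le b\,(|x-y|/t)^\xi\ \text{ on } U\quad\Longrightarrow\quad\|\osc(V;U)\|_p\le C_pb,\quad p\ge1.
\end{equation}

\begin{prop}\label{p-osc}
If $U\subset D$ has diameter at most $t$, then $\|\osc(u;U)\|_p\le C_p\tau(t)$ for all $p\ge1$.
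\end{prop}

\begin{proof}
Extend $Gh$ to an element of $W^{2,2}(\R^k)$ of norm at most $C\|h\|$. Fourier inversion and the Cauchy-Schwarz inequality give
\[
|Gh(x)-Gh(y)|^2\le C\|h\|^2\int_{\R^k}\frac{\min(1,|\theta|^2|x-y|^2)}{(1+|\theta|^2)^2}d\theta\le C\|h\|^2\tau(|x-y|)^2.
\]
By duality, $\|v(x)-v(y)\|_2\le C\tau(|x-y|)$. Now write
\begin{equation}\label{split}
u=\sigma v+G(g-f(u)).
\end{equation}
Apply \eqref{dudley} to the first term and the preceding bound to the second.
\end{proof}

The next definitions, and Lemma \ref{l-scales}, apply to any $k\ge1$. Fix $\xi\in(0,1)$ and a compact set $K\subset\R^k$. For $n\ge0$, put $\ell_n=2^{-\lceil n/\xi\rceil}$, so that
\[
\tfrac12\,2^{-n/\xi}\le\ell_n\le2^{-n/\xi},\qquad\ell_{n+1}\le\ell_n/2.
\]
For $x\in K$, define a continuous seminorm on $\cC(K;\R^d)$, vanishing on constants, by
\[
\Theta_{n,x}(\w)=2^n\sup_{y\in K}\frac{|\w(y)-\w(x)|}{1+|y-x|/\ell_n}.
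\]
We consider the following property of a random element $X$ of $\cC(K;\R^d)$.
\begin{description}
\item[(O)] For every $p\ge1$, $\sup_{n,x}\|\Theta_{n,x}(X)\|_p<\infty$. Moreover, there are constants $M,C$ such that, for every finite nonempty set $S$ of nonnegative integers and all points $x_n\in K$, $n\in S$,
\[
\P\Big\{\sum_{n\in S}\Theta_{n,x_n}(X)>M|S|\Big\}\le C|S|^{-8}.
\]
\end{description}
For $F\in\cC(K;\R^d)$, let $[F]_\xi$ be the infimum of the norms of those $a\in L^2(\R^k;\mathbb C^d)$ for which
\[
F(x)-F(y)=\int_{\R^k}(e^{i\theta\cdot x}-e^{i\theta\cdot y})\,|\theta|^{-\xi-k/2}a(\theta)\,d\theta,\qquad x,y\in K.
\]

\begin{lema}\label{l-scales}
\begin{enumerate}
\item For all $F\in\cC(K;\R^d)$, $\sum_{n\ge0}\sup_{x\in K}\Theta_{n,x}(F)^2\le C[F]_\xi^2$.
\item Let $V$ be a centered Gaussian element of $\cC(K;\R^d)$. If $[\,\cdot\,]_\xi$ is bounded on the unit ball of its Cameron-Martin space, then $V$ satisfies {\bf(O)}.
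\end{enumerate}
\end{lema}

\begin{proof}
For $j\in\mathbb Z$, let $a_j$ be the $L^2$ norm of $a$ on $\{2^j\le|\theta|<2^{j+1}\}$. We have
\[
|e^{i\theta\cdot x}-e^{i\theta\cdot y}|\le2\min(1,\ell_n|\theta|)\,(1+|x-y|/\ell_n).
\]
The Cauchy-Schwarz inequality on each shell, together with $2^n\le\ell_n^{-\xi}$, gives
\[
\Theta_{n,x}(F)\le C\sum_{j\in\mathbb Z}\min\big((2^j\ell_n)^{-\xi},(2^j\ell_n)^{1-\xi}\big)\,a_j.
\]
The $\ell_n$ are distinct powers of $2$, so the first statement follows from Young's convolution inequality on $\mathbb Z$.

By the Cauchy-Schwarz inequality and scaling, $|F(x)-F(y)|\le C[F]_\xi|x-y|^\xi$. Taking the supremum over the Cameron-Martin unit ball, we obtain $\|V(x)-V(y)\|_2\le C|x-y|^\xi$. Hence, by \eqref{dudley},
\[
\|\Theta_{n,x}(V)\|_p\le2^n\sum_{j\ge0}2^{1-j}\big\|\osc\big(V;\{y\in K:|y-x|\le2^j\ell_n\}\big)\big\|_p\le C_p.
\]
Consider the seminorm $q=\sum_{n\in S}\Theta_{n,x_n}$. We have just seen that $\E q(V)\le C_1|S|$. By the first statement,
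\begin{equation}\label{sqrtS}
q(F)\le C|S|^{1/2}[F]_\xi.
\end{equation}
The Gaussian concentration inequality (\cite[Chapter 4]{Bo98}) states that $\P\{q(V)>\E q(V)+t\}\le\exp(-t^2/(2s^2))$, where $s$ is the supremum of $q$ on the Cameron-Martin unit ball. Therefore $\P\{q(V)>(C_1+1)|S|\}\le e^{-c|S|}$.
\end{proof}

\begin{prop}\label{p-O}
Let $k=3$, $\xi=1/2$, and let $K\subset D$ be compact. Then $u_{|K}$ satisfies {\bf(O)}.
\end{prop}

\begin{proof}
Here $\xi+k/2=2$, so the extension used in Proposition \ref{p-osc} gives $[Gh]_{1/2}\le C\|h\|$. By Lemma \ref{l-scales}, the term $\sigma v$ in \eqref{split} satisfies {\bf(O)}. For the other term, \eqref{sqrtS} gives
\[
\big\|q\big(G(g-f(u))\big)\big\|_p\le C_p|S|^{1/2},\qquad p\ge1.
\]
The case $|S|=1$, and Markov's inequality with $p=16$, show that this term satisfies {\bf(O)} too. Property {\bf(O)} is clearly stable under sums.
\end{proof}

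\section{The law of the solution}\label{s4}

Let $X$ be a random element of $\cC(K;\R^d)$, with $K$ compact, and let $\varphi\in\cC(K;\R)$. We call an integrable random vector $B\in\R^d$ a {\em score of $X$ along $\varphi$} if
\begin{equation}\label{score}
\E F(X+tz\varphi)-\E F(X)=\int_0^t\E\big[F(X+sz\varphi)\,z\cdot B\big]ds
\end{equation}
for all $z\in\R^d$, $t\ge0$ and bounded Borel $F:\cC(K;\R^d)\to\R$. Up to sign and conditioning on $X$, this is the logarithmic derivative of the law of $X$ in the sense of Fomin (see \cite{Bo10}). A score remains a score when $X$ and $\varphi$ are restricted to a smaller compact set.

\begin{prop}\label{p-score}
For each $\varphi\in\cC_c^\infty(D)$, the solution $u$ has a score $B_\varphi$ along $\varphi$, and $\|B_\varphi\|_p\le C_p\|\varphi\|_{W^{2,2}}$ for all $p\ge2$. Moreover,
\begin{equation}\label{Bphi}
B_\varphi=(\sigma\sigma^T)^{-1}\int_D\big[u\,\Delta^2\varphi+(g-f(u))\,\Delta\varphi\big]dx+\tilde B_\varphi,\qquad\|\tilde B_\varphi\|_p\le C_p\|\varphi\|_{L^2}.
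\end{equation}
\end{prop}

\begin{proof}
Let $\mathbf D$ be the Malliavin derivative and $\delta$ its adjoint. Since $\Psi$ is $\cC^1$ and $\Psi$, $\Psi'$ have polynomial growth, $u^i(x)\in\mathbb D^{1,p}$ for all $p$, and
\[
\langle\mathbf Du^i(x),h\rangle=(\Psi'(w)\sigma Gh)^i(x).
\]
By \eqref{der}, $\|\mathbf Du^i(x)\|\le C$. For $z\in\R^d$, define $h_z=h_z^0+h_z^1$ by
\[
h_z^0=-\sigma^{-1}z\,\Delta\varphi,\qquad h_z^1=\varphi\,\sigma^{-1}f'(u)z.
\]
By the chain rule, the Hilbert-Schmidt norm of $\mathbf Dh_z^1$ is at most $C|z|\,\|f''(u)\|_\infty\|\varphi\|_{L^2}$. Thus $h_z^1$ has norm at most $C_p|z|\,\|\varphi\|_{L^2}$ in $\mathbb D^{1,p}(H)$. The operator $\delta$ is bounded from $\mathbb D^{1,p}(H)$ to $L^p(\Omega)$ (\cite[Section 1.5]{Nu}). Hence the vectors defined by $z\cdot B_\varphi=\delta(h_z)$ and $z\cdot\tilde B_\varphi=\delta(h_z^1)$ satisfy the stated bounds.

We have $\sigma Gh_z=z\varphi+G(f'(u)z\varphi)=T'(u)(z\varphi)$, and therefore
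\[
\langle\mathbf Du^i(x),h_z\rangle=z^i\varphi(x).
\]
Let $F$ be a $\cC_b^1$ function of finitely many values of the path. Then
\[
\frac{d}{ds}\E F(u+sz\varphi)=\E\langle\mathbf D[F(u+sz\varphi)],h_z\rangle=\E[F(u+sz\varphi)\,\delta(h_z)].
\]
This gives \eqref{score} for such $F$. The monotone class theorem extends it to all bounded Borel $F$.

Finally, $G(\Delta^2\varphi)=-\Delta\varphi$ and $\langle v,h\rangle=W(Gh)$. So $\delta(h_z^0)=W(h_z^0)=\langle v,\sigma^{-1}z\Delta^2\varphi\rangle$. Substituting $v$ from \eqref{split} and using the symmetry of $G$ yields \eqref{Bphi}.
\end{proof}

The next lemma is a variant of a standard way to bound a density by integration by parts (compare \cite{BC}).

\begin{lema}\label{l-dens}
Let $Y,B$ be random vectors in $\R^m$ with moments of all orders. Let $\Gamma$ be an event such that
\begin{equation}\label{ibp}
\E[\one_\Gamma\nabla F(Y)]=\E[\one_\Gamma F(Y)B],\qquad F\in\cC_c^\infty(\R^m).
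\end{equation}
Then, for each $j\ge0$, the measure $\P\{\Gamma,\,Y\in dz\}$ has a density bounded by
\[
C_{m,j}\,(1+|z|)^{-j}\,\E\big[\one_\Gamma(1+|B|)^{m+1}(1+|Y|)^j\big].
\]
\end{lema}

\begin{proof}
Let $p=m+1$, let $\eta_\eps\ge0$ be smooth mollifiers supported in the unit ball, and put $q_\eps(z)=\E[\one_\Gamma\eta_\eps(z-Y)]$. By \eqref{ibp}, $\nabla q_\eps(z)=-\E[\one_\Gamma\eta_\eps(z-Y)B]$. For $\alpha>0$, H\"older's inequality gives
\[
\big|\nabla(q_\eps+\alpha)^{1/p}(z)\big|^p\le\E[\one_\Gamma\eta_\eps(z-Y)|B|^p].
\]
Apply the embedding $W^{1,p}\subset L^\infty$ on the unit ball centered at $z$, and let $\alpha\to0$. We get
\[
q_\eps(z)\le C\,\E\big[\one_\Gamma(1+|B|^p)\one_{\{|Y-z|\le2\}}\big].
\]
The last indicator is at most $3^j(1+|Y|)^j(1+|z|)^{-j}$. Let $\eps\to0$.
\end{proof}

\begin{lema}\label{l-small}
Suppose that $X\in\cC(K;\R^d)$ has a score along the constant function $1$, with moments of all orders. Then the vectors $X(x)$, $x\in K$, have uniformly bounded densities. Moreover, let $\Gamma\subset\cC(K;\R^d)$ be a Borel set that is invariant under the addition of constants. For all Borel sets $U\subset K$ and $J\subset\R^d$, and every $r>0$ with $\diam J\le r$,
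\[
\P\{X(U)\cap J\ne\emptyset,\ X\in\Gamma\}\le C\,\|r+\osc(X;U)\|_{4d}^d\ \P\{X\in\Gamma\}^{1/2},
\]
where $C$ does not depend on $\Gamma,U,J,r$.
\end{lema}

\begin{proof}
Let $B$ be the score. Apply \eqref{score} to $\w\mapsto\one_\Gamma(\w)F(\w(x))$ and differentiate at $t=0$. This gives \eqref{ibp} for $Y=X(x)$ and the event $\{X\in\Gamma\}$. Hence
\begin{equation}\label{wdens}
\P\{X\in\Gamma,\ X(x)\in dz\}\le C\,\E[\one_\Gamma(X)(1+|B|)^{d+1}]\,dz,
\end{equation}
which contains the first assertion.

Fix $x\in U$ and $a\in J$. The sets $\Gamma_j=\Gamma\cap\{jr\le\osc(\,\cdot\,;U)<(j+1)r\}$, $j\ge0$, are also invariant. If $X\in\Gamma_j$ and $X(U)$ meets $J$, then $|X(x)-a|\le(j+2)r$. Apply \eqref{wdens} to each $\Gamma_j$ and sum over $j$. The probability to be estimated is at most
\[
C\,\E\big[\one_\Gamma(X)(r+\osc(X;U))^d(1+|B|)^{d+1}\big].
\]
Conclude by H\"older's inequality with exponents $2,4,4$.
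\end{proof}

From now on, $I\subset D$ is compact and $K=\{x:\operatorname{dist}(x,I)\le d_0\}$, where $0<d_0<\operatorname{dist}(I,\partial D)$. We fix $\chi_0\in\cC_c^\infty(D)$ equal to $1$ on $K$. Then $B_{\chi_0}$ is a score of $u_{|K}$ along the constant $1$, so Lemma \ref{l-small} applies to $u_{|K}$.

\begin{prop}\label{p-joint}
For distinct $x,y\in I$, the vector $(u(x),u(y))$ has a density $p_{x,y}$, and
\[
p_{x,y}(a,b)\le C\big(\tau(|x-y|)+|a-b|\big)^{-d},
\]
with $C$ independent of $x,y,a,b$.
\end{prop}

\begin{proof}
Put $t=|x-y|$ and define a smooth real function on $\R^k$ by
\[
\Phi(x')=\int_{|\theta|\le1/t}e^{i\theta\cdot x'}\,\frac{e^{-i\theta\cdot y}-e^{-i\theta\cdot x}}{(1+|\theta|^2)^2}\,d\theta.
\]
Since $t\le\diam D$,
\[
s^2:=\Phi(y)-\Phi(x)=\int_{|\theta|\le1/t}\frac{|e^{i\theta\cdot y}-e^{i\theta\cdot x}|^2}{(1+|\theta|^2)^2}d\theta\ge ct^2\int_{|\theta|\le1/t}\frac{|\theta|^2\,d\theta}{(1+|\theta|^2)^2}\ge c\,\tau(t)^2.
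\]
By Plancherel's theorem $\|\Phi\|_{W^{2,2}(\R^k)}\le Cs$, and hence $|\Phi(x)|\le Cs$. The function $\chi=\tau(t)s^{-2}\chi_0\,(\Phi-\Phi(x))$ therefore satisfies
\[
\chi(x)=0,\qquad\chi(y)=\tau(t),\qquad\|\chi\|_{W^{2,2}}\le C.
\]
Let $Y=\big(u(x),(u(y)-u(x))/\tau(t)\big)$. Adding $z\chi_0$ to $u$ adds $(z,0)$ to $Y$, and adding $z\chi$ adds $(0,z)$. Thus \eqref{ibp} holds with $\Gamma=\Omega$ and $B=(B_{\chi_0},B_\chi)$. The moments of $Y$ and $B$ are bounded uniformly in $x,y$, by Theorem \ref{t-ex} and Propositions \ref{p-osc} and \ref{p-score}. By Lemma \ref{l-dens}, the density of $Y$ is at most $C(1+|z|)^{-d}$. A linear change of variables ends the proof.
\end{proof}

For the lower bound we perturb the noise in finitely many directions, a method used for parabolic equations in \cite{BaP}.

\begin{prop}\label{p-pos}
For each $N>0$ there is $c>0$ such that $\P\{u(x)\in J\}\ge c|J|$ for all $x\in I$ and all Borel sets $J\subset[-N,N]^d$. Here $|J|$ is the Lebesgue measure of $J$.
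\end{prop}

\begin{proof}
Choose $R$ such that $\Omega_0=\{\|w\|_\infty\le R,\ \|u\|_\infty\le R\}$ has probability at least $3/4$. Put $r_0=R+1+N\sqrt d$. Take $\varphi\in\cC_c^\infty(\R^k)$ with $0\le\varphi\le1=\varphi(0)$, and let $\varphi_x=\varphi((\cdot-x)/\ell)$, with $\ell$ so small that $\varphi_x$ is supported in $K$. Define
\[
U(z)=\Psi(w+z\varphi_x)(x),\qquad|z|\le r_0.
\]
We have $T(u+z\varphi_x)-(w+z\varphi_x)=G(f(u+z\varphi_x)-f(u))$. By \eqref{stab}, on $\Omega_0$,
\[
|U(z)-u(x)-z|\le C\|f(u+z\varphi_x)-f(u)\|\le C\ell^{k/2}.
\]
Fix $\ell$, independently of $x$, so that the right-hand side is at most $1$. On $\Omega_0$ and for $a\in[-N,N]^d$, the map $z\mapsto a+z-U(z)$ sends the ball $\{|z|\le r_0\}$ into itself. By Brouwer's theorem, the range of $U$ contains $[-N,N]^d$. Also, on $\Omega_0$ the map $U$ is Lipschitz with a deterministic constant, because $\Psi'$ is bounded on bounded sets. It follows that $|U^{-1}(J)|\ge c|J|$ on $\Omega_0$.

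Now $z\varphi_x=\sigma Gh_z^0$, with $h_z^0=-\sigma^{-1}z\Delta\varphi_x$. By the Cameron-Martin formula,
\[
\P\{u(x)\in J\}=\E\big[\one_J(U(z))\exp\big(-W(h_z^0)-\tfrac12\|h_z^0\|^2\big)\big].
\]
The process $z\mapsto W(h_z^0)$ is linear, and its law does not depend on $x$. So, with probability at least $3/4$, the exponential is at least $c$ for all $|z|\le r_0$. Integrating over this ball gives the result.
\end{proof}

\section{Hitting probabilities}\label{s5}

For a nonincreasing kernel $\kappa:[0,\infty)\to[0,\infty]$ and a Borel set $A\subset\R^d$, let
\[
\Capa_\kappa(A)=\Big[\inf_\mu\iint\kappa(|a-b|)\,\mu(da)\mu(db)\Big]^{-1},
\]
where $\mu$ ranges over the probability measures with compact support in $A$. The Bessel-Riesz capacity $\Capa_\beta$ corresponds to the kernel
\[
\kappa_\beta(r)=\begin{cases}r^{-\beta},&\beta>0,\\ \log(e+1/r),&\beta=0,\\ 1,&\beta<0.\end{cases}
\]
For $k=1,2$ and $d>k$, we use the increasing function
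\[
\gamma(r)=\begin{cases}r^{d-1},&k=1,\\ r^{d-2}\log(e+1/r),&k=2,\end{cases}
\]
and the Hausdorff measure $\mathcal H_\gamma$ with gauge $\gamma$. If $t_r=\tau^{-1}(r)$, then for $r>0$ in a bounded set,
\begin{equation}\label{gauge}
c\,\gamma(r)\le r^dt_r^{-k}\le C\gamma(r).
\end{equation}
Bounds with gauges of this kind were developed for Gaussian fields in \cite{HS,Hi}. For $k=1,2$, what we add in Theorems \ref{t-upper} and \ref{t-lower} is the nonlinear drift.

\subsection{Upper bounds}

\begin{tma}\label{t-upper}
Assume {\bf(M)} and {\bf(R)}, and let $I\subset D$ be compact. There is a constant $C$ such that, for every Borel set $A\subset\R^d$,
\[
\P\{u(I)\cap A\ne\emptyset\}\le\begin{cases}C\,\Capa_{d-6}(A),&k=3,\\ C\,\mathcal H_\gamma(A),&k=1,2,\ d>k.\end{cases}
\]
\end{tma}

The case $k=3$ will follow from a criterion for general random fields, whose setting we now describe. Let $k\ge1$ and $\xi\in(0,1)$ be arbitrary. Let $I\subset\R^k$ be compact, and let $K$ be its closed $d_0$-neighbourhood, $d_0>0$. Define $\ell_n$ and $\Theta_{n,x}$ as in Section \ref{s3}.

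Let $\cQ_n$ be the family of half-open dyadic cubes of side $\ell_n$ that meet $I$, and let $Q_n(x)$ be the one that contains $x\in I$. Fix $\varphi\in\cC_c^\infty((-1,1)^k)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-\frac12,\frac12]^k$. Let $\mathbf e=(1,0,\dots,0)$. For $Q\in\cQ_n$ with center $x_Q$, put
\[
\Theta_Q=\Theta_{n,x_Q},\qquad Q^+=Q+3\ell_n\mathbf e,\qquad\varphi_Q(y)=2^{-n}\varphi\Big(\frac{y-x_Q}{\ell_n}-3\mathbf e\Big).
\]
Thus $\varphi_Q=2^{-n}$ on $Q^+$, and $\varphi_Q=0$ on the half-space $\Pi_Q=\{y:(y-x_Q)\cdot\mathbf e\le2\ell_n\}$, which contains $Q$. Fix $n_0$ such that, for $n\ge n_0$ and $Q\in\cQ_n$, both $Q$ and the support of $\varphi_Q$ lie within distance $d_0/2$ of $I$.

\begin{tma}\label{t-crit}
Let $X$ be a random element of $\cC(K;\R^d)$ with the following properties.
\begin{enumerate}
\item[(i)] $X$ has a score along the constant function $1$, with moments of all orders.
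\item[(ii)] For $n\ge n_0$ and $Q\in\cQ_n$, $X$ has a score $B_Q$ along $\varphi_Q$, and
\[
|B_Q|\le C(1+\Theta_Q(X))+R_Q,\qquad R_Q\ge0,\quad\|R_Q\|_{2d}\le C2^{-n},
\]
with $C$ independent of $n$ and $Q$.
\item[(iii)] $X$ satisfies {\bf(O)}.
\end{enumerate}
Then there is $C$ such that $\P\{X(I)\cap A\ne\emptyset\}\le C\,\Capa_{d-k/\xi}(A)$ for every Borel set $A\subset\R^d$.
\end{tma}

\begin{proof}
Put $\beta=d-k/\xi$. If $\beta<0$ there is nothing to prove, so let $\beta\ge0$. Note that
\begin{equation}\label{count}
\#\cQ_n\le C\ell_n^{-k},\qquad\ell_n^{-k}\le C2^{n(d-\beta)}.
\end{equation}
By Choquet's capacitability theorem, the probability that the random compact set $X(I)$ meets a Borel set is the supremum of the probabilities that it meets its compact subsets. We may therefore assume that $A$ is compact and nonempty.

\medskip
\noindent{\sl Step 1: A discrete equilibrium measure.} We use the dyadic form of the energy, as in \cite{PP}. Let $\cJ_n$ be the family of half-open dyadic cubes of $\R^d$ of side $2^{-n}$, and let $J_n(a)$ be the one that contains $a$. Fix $m\ge n_0$. In Steps 1 to 3, the index $n$ ranges over $\{n_0,\dots,m\}$, and the constants do not depend on $m$.

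For a probability measure $\mu$ on $A$, let
\[
\mathcal E_m(\mu)=\sum_n2^{n\beta}\sum_{J\in\cJ_n}\mu(J)^2.
\]
This depends only on the masses of the finitely many cubes of $\cJ_m$ that meet $A$. So it attains its minimum $e_m>0$ at some $\mu_m$. Define
\[
\varrho(J)=2^{n\beta}\mu_m(J)/e_m,\qquad J\in\cJ_n.
\]
For $a\in A$, the derivative of $\mathcal E_m((1-t)\mu_m+t\delta_a)$ at $t=0$ is nonnegative. This gives the first of the two relations
\begin{equation}\label{equil}
\sum_n\varrho(J_n(a))\ge1\quad(a\in A),\qquad\qquad\sum_n2^{-n\beta}\sum_{J\in\cJ_n}\varrho(J)^2=\frac1{e_m},
\end{equation}
and the second is the definition of $e_m$. Let $\psi:\R^d\to[0,\infty)$ be constant on each $J\in\cJ_m$, with integral $\mu_m(J)/e_m$ there. Then
\begin{equation}\label{psi}
\int_{\R^d}\psi=\frac1{e_m},\qquad\int_J\psi=2^{-n\beta}\varrho(J)\quad(J\in\cJ_n).
\end{equation}

\medskip
\noindent{\sl Step 2: The contribution of the good scales.} Let $\mathcal A$ be the closed set of paths $\w$ such that $\w(I)\cap A\ne\emptyset$. For $\w\in\mathcal A$, let $x^*(\w)$ be the smallest point of the compact set $I\cap\w^{-1}(A)$ in the lexicographic order, and let $a^*(\w)=\w(x^*(\w))$. These are Borel functions, as one sees by induction on $i$ from
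\[
x_i^*=\lim_{j\to\infty}\ \min_{y\in I\cap\w^{-1}(A)}\Big(y_i+j\sum_{l<i}|y_l-x_l^*|\Big).
\]
When no argument is shown, they are evaluated at $X$. On $\{X\in\mathcal A\}$, call $n$ {\em good} if $\Theta_{Q_n(x^*)}(X)\le2M$, where $M$ is the constant in {\bf(O)}. Set
\[
Z=\one_{\mathcal A}(X)\sum_{n\text{ good}}\varrho(J_n(a^*)).
\]
We claim that
\begin{equation}\label{EZ}
\E Z\le C/e_m.
\end{equation}

Fix $n$, $Q\in\cQ_n$ and $y\in Q^+$. Let $\mathcal A_Q=\{\w\in\mathcal A:x^*(\w)\in Q\}$. Every point that precedes a point of $Q$ in the lexicographic order lies in $\Pi_Q$. So membership in $\mathcal A_Q$ depends only on the restriction of $\w$ to $I\cap\Pi_Q$. Consequently, $\mathcal A_Q$ is invariant under all the shifts $\w\mapsto\w+z\varphi_Q$.

Let $r_0=2M(5+\sqrt k)+\sqrt d$. For $|z|\le r_0$ and $0\le t\le1$, define
\[
F(\w)=\psi(\w(y))\,\one_{\mathcal A_Q}(\w)\,\one_{\{\Theta_Q(\w-z\varphi_Q)\le2M\}},\qquad\Lambda(t)=\E F(X+tz\varphi_Q).
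\]
We have $\Theta_Q(z\varphi_Q)\le|z|$. Hence $F(X+tz\varphi_Q)\ne0$ implies $\Theta_Q(X)\le2M+r_0$, and then $|B_Q|\le C+R_Q$ by (ii). From \eqref{score} we obtain
\[
\Lambda(t)\le\Lambda(0)+C\int_0^t\Lambda(s)ds+r_0\int_0^1\E\big[\psi(X(y)+s2^{-n}z)R_Q\big]ds.
\]
Gronwall's lemma bounds $\Lambda(1)$. Writing $\Omega_Q=\{X\in\mathcal A_Q,\ \Theta_Q(X)\le2M\}$ and using the invariance of $\mathcal A_Q$, we get
\begin{equation}\label{gron}
\begin{split}
\E\big[\psi(X(y)+2^{-n}z)\one_{\Omega_Q}\big]&\le C\,\E\big[\psi(X(y))\one_{\mathcal A_Q}(X)\big]\\
&\quad+C\int_0^1\E\big[\psi(X(y)+s2^{-n}z)R_Q\big]ds.
\end{split}
\end{equation}

We integrate \eqref{gron} over $|z|\le r_0$. On $\Omega_Q$ we have $|X(y)-a^*|\le2M(5+\sqrt k)2^{-n}$. So the ball of radius $r_02^{-n}$ centered at $X(y)$ contains $J_n(a^*)$. By \eqref{psi} and \eqref{count}, the integral of the left-hand side is at least
\[
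2^{n(d-\beta)}\,\E[\varrho(J_n(a^*))\one_{\Omega_Q}]\ge c\,\ell_n^{-k}\,\E[\varrho(J_n(a^*))\one_{\Omega_Q}].
\]
For the last term of \eqref{gron}, consider the measure $\nu_s=\psi(X(y)+s2^{-n}z)\,dz\,d\P$ on $\{|z|\le r_0\}\times\Omega$. Its total mass is at most $C/e_m$, since $X(y)$ has a bounded density (Lemma \ref{l-small}). Integrating first in $z$, we also have
\[
\int R_Q^{2d}\,d\nu_s\le(s2^{-n})^{-d}e_m^{-1}\,\E R_Q^{2d}.
\]
H\"older's inequality now gives
\[
\int R_Q\,d\nu_s\le Ce_m^{-1}(s2^{-n})^{-1/2}\|R_Q\|_{2d}\le Ce_m^{-1}s^{-1/2}2^{-n/2},
\]
which is integrable in $s$. Integrating also over $y\in Q^+$, a cube of volume $\ell_n^k$, we arrive at
\[
\E[\varrho(J_n(a^*))\one_{\Omega_Q}]\le C\,\E\Big[\one_{\mathcal A_Q}(X)\int_{Q^+}\psi(X(y))dy\Big]+C\ell_n^k\,2^{-n/2}e_m^{-1}.
\]
Sum over $Q\in\cQ_n$ and over $n$:
\[
\E Z\le C\,\E\Big[\one_{\mathcal A}(X)\sum_n\int_{Q_n(x^*)^+}\psi(X(y))dy\Big]+\frac C{e_m}.
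\]
If $y\in Q_n(x^*)^+$, then $2\ell_n<y_1-x_1^*<4\ell_n$. Since $\ell_{n+1}\le\ell_n/2$, the cubes $Q_n(x^*)^+$ are disjoint. The last expectation is thus at most $\int_K\E\psi(X(y))dy\le C/e_m$. This proves \eqref{EZ}.

\medskip
\noindent{\sl Step 3: The bad scales.} Suppose that $X\in\mathcal A$. Write $\varrho_n=\varrho(J_n(a^*))$ and, for $i\ge1$, $S_i=\{n:\varrho_n>2^{-i}\}$. We claim that $Z\ge1/8$ unless one of the following occurs:
\begin{enumerate}
\item[(a)] $\varrho_n>1$ for some $n$;
\item[(b)] for some $i\ge1$, $|S_i|>2^{i/2}/5$ and fewer than half of the elements of $S_i$ are good.
\end{enumerate}
Indeed, $t\le\sum_{i\ge1}2^{-i}\one_{\{t>2^{-i}\}}\le2t$ for $0\le t\le1$. If neither (a) nor (b) occurs, then \eqref{equil} gives
\[
1\le\sum_{i\ge1}2^{-i}|S_i|\le\frac15\sum_{i\ge1}2^{-i/2}+2\sum_{i\ge1}2^{-i}\,\#\{n\in S_i:n\text{ is good}\}\le\frac12+4Z.
\]

We bound the probabilities of (a) and (b) by summing over deterministic cubes. For $Q\in\cQ_n$ we have $\osc(X;Q)\le C2^{-n}\Theta_Q(X)$. By Lemma \ref{l-small} and {\bf(O)},
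\begin{equation}\label{QJ}
\P\{X(Q)\cap J\ne\emptyset,\ X\in\Gamma\}\le C2^{-nd}\,\P\{X\in\Gamma\}^{1/2},\qquad Q\in\cQ_n,\ J\in\cJ_n,
\end{equation}
whenever $\Gamma$ is invariant under the addition of constants. In particular, by \eqref{count} and \eqref{equil},
\[
\P\{X\in\mathcal A,\ \text{(a)}\}\le C\sum_n\#\cQ_n\sum_{J\in\cJ_n:\ \varrho(J)>1}2^{-nd}\le C\sum_n2^{-n\beta}\sum_{J\in\cJ_n}\varrho(J)^2=\frac C{e_m}.
\]

For $Q\in\cQ_n$, $J\in\cJ_n$ and $n_0\le j\le n$, let $Q^{(j)}\in\cQ_j$ and $J^{(j)}\in\cJ_j$ be the cubes that contain $Q$ and $J$. Define
\begin{align*}
S(J,i)&=\{j:\ n_0\le j\le n,\ \varrho(J^{(j)})>2^{-i}\},\\
\Gamma(Q,J,i)&=\Big\{\w:\sum_{j\in S(J,i)}\Theta_{Q^{(j)}}(\w)>M|S(J,i)|\Big\}.
\end{align*}
The set $S(J,i)$ is not random, and $\Gamma(Q,J,i)$ is invariant under the addition of constants.

Suppose that (b) occurs with index $i$. Take $n=\max S_i$, $Q=Q_n(x^*)$ and $J=J_n(a^*)$. Then $S(J,i)=S_i$, so that
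\begin{equation}\label{adm}
2^{-i}<\varrho(J),\qquad|S(J,i)|>2^{i/2}/5.
\end{equation}
Moreover $X(Q)$ meets $J$. Also $X\in\Gamma(Q,J,i)$, because more than half of the terms in the sum exceed $2M$.

For fixed $n,Q,J,i$ satisfying \eqref{adm}, property {\bf(O)} gives $\P\{X\in\Gamma(Q,J,i)\}^{1/2}\le C|S(J,i)|^{-4}\le C2^{-2i}$. Therefore, by \eqref{QJ},
\begin{align*}
\P\{X\in\mathcal A,\ \text{(b)}\}&\le C\sum_n\#\cQ_n\sum_{J\in\cJ_n}2^{-nd}\sum_{i:\ 2^{-i}<\varrho(J)}2^{-2i}\\
&\le C\sum_n2^{-n\beta}\sum_{J\in\cJ_n}\varrho(J)^2=\frac C{e_m}.
\end{align*}
By \eqref{EZ} and Markov's inequality, $\P\{Z\ge1/8\}\le C/e_m$. Altogether, $\P\{X\in\mathcal A\}\le C/e_m$.

\medskip
\noindent{\sl Step 4: From the dyadic energy to the capacity.} Let $\bar e=\sup_me_m$. Since a probability is at most $1$, Step 3 gives $\P\{X\in\mathcal A\}\le C/(1+\bar e)$. We may assume that $\bar e<\infty$.

Two points at distance less than $2^{-n}$ lie in equal or adjacent cubes of $\cJ_n$. Hence
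\[
(\mu_m\otimes\mu_m)\{|a-b|<2^{-n}\}\le3^d\sum_{J\in\cJ_n}\mu_m(J)^2.
\]
Let $\mu$ be a weak limit point of $(\mu_m)$. It is a probability measure on $A$. The sets $\{|a-b|<2^{-n}\}$ are open, so the portmanteau theorem and Fatou's lemma give
\[
\sum_{n\ge n_0}2^{n\beta}(\mu\otimes\mu)\{|a-b|<2^{-n}\}\le3^d\,\bar e.
\]
Finally, $\kappa_\beta(r)\le C\big(1+\sum_{n\ge n_0}2^{n\beta}\one_{\{r<2^{-n}\}}\big)$ for all $r\ge0$. Thus $1/\Capa_\beta(A)\le C(1+\bar e)$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-upper}]
{\em Case $k=3$.} We apply Theorem \ref{t-crit} to $X=u_{|K}$ with $\xi=1/2$, so that $\ell_n=4^{-n}$ and $k/\xi=6$. Condition (i) holds with the score $B_{\chi_0}$, and (iii) is Proposition \ref{p-O}.

For (ii), we use \eqref{Bphi} with $\varphi_Q$. By scaling,
\[
\|\Delta^2\varphi_Q\|_{L^1}\le C2^n,\qquad\|\Delta\varphi_Q\|_{L^2}\le C,\qquad\|\Delta\varphi_Q\|_{L^1}+\|\varphi_Q\|_{L^2}\le C2^{-n}.
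\]
The function $\Delta^2\varphi_Q$ has integral zero, and $|u-u(x_Q)|\le C2^{-n}\Theta_Q(u)$ on its support. Consequently,
\[
|B_{\varphi_Q}|\le C\,\Theta_Q(u)+C\|g\|+R_Q,\qquad R_Q=C2^{-n}\|f(u)\|_\infty+|\tilde B_{\varphi_Q}|,
\]
and $\|R_Q\|_{2d}\le C2^{-n}$.

\smallskip
{\em Case $k=1,2$.} Let $\diam J\le r$, with $0<r\le1$. Cover $I$ by at most $Ct_r^{-k}$ Borel subsets of diameter at most $t_r$. By Lemma \ref{l-small} and Proposition \ref{p-osc}, the image under $u$ of each of them meets $J$ with probability at most $Cr^d$. By \eqref{gauge},
\begin{equation}\label{ball}
\P\{u(I)\cap J\ne\emptyset\}\le C\gamma(r).
\end{equation}
Sum this inequality over a cover of $A$ and take the infimum over covers.
\end{proof}

\subsection{Lower bounds}

\begin{tma}\label{t-lower}
Assume {\bf(M)} and {\bf(R)}. Let $I\subset D$ be a compact set of positive Lebesgue measure, and let $N>0$. There is $c>0$ such that, for every Borel set $A\subset[-N,N]^d$,
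\[
\P\{u(I)\cap A\ne\emptyset\}\ge\begin{cases}c\,\Capa_{d-6}(A),&k=3,\\ c\,\Capa_{1/\gamma}(A),&k=1,2,\ d>k,\end{cases}
\]
where $\Capa_{1/\gamma}$ is the capacity with kernel $1/\gamma$.
\end{tma}

\begin{proof}
We use the second moment method, as in \cite{DKN,DSS}. Let $\kappa=\kappa_{d-6}$ if $k=3$, and $\kappa=1/\gamma$ otherwise. For $r>0$ in a bounded set,
\begin{equation}\label{kern}
\int_0^{\diam D}\frac{t^{k-1}dt}{(\tau(t)+r)^d}\le C\kappa(r).
\end{equation}
For $k=3$, this follows from the substitution $t=s^2$, which turns the integrand into $2s^5(s+r)^{-d}$. For $k=1,2$, split the integral at $t_r$ and use $\tau(t)\ge cr(t/t_r)^{3/4}$ for $t\ge t_r$. Since $3d/4>k$, the integral is at most $Ct_r^kr^{-d}$, and \eqref{gauge} applies.

Let $\mu$ be a probability measure with compact support $A'\subset A$ and with finite energy $\mathcal E(\mu)=\iint\kappa(|a-b|)\mu(da)\mu(db)$. For $0<\eps\le1$, let $\mu_\eps$ be the density of the convolution of $\mu$ with the uniform law on $\{|z|\le\eps\}$.

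In each case $r^{d-1}\kappa(r)$ is nondecreasing. Hence $\kappa(r/2)\le C\kappa(r)$ and $\int_{|z|\le r}\kappa(|z|)dz\le Cr^d\kappa(r)$. Consider the average of $\kappa(|a-b+z-z'|)$ over $|z|,|z'|\le\eps$. It is at most $\kappa(|a-b|/2)$ if $|a-b|\ge4\eps$, and at most $C\kappa(6\eps)$ otherwise. In both cases it is at most $C\kappa(|a-b|)$. Thus $\mathcal E(\mu_\eps)\le C\mathcal E(\mu)$.

Set $Z_\eps=\int_I\mu_\eps(u(x))dx$. Proposition \ref{p-pos}, with $N+1$ in place of $N$, gives $\E Z_\eps\ge c$. Proposition \ref{p-joint} and \eqref{kern} give $\E Z_\eps^2\le C\mathcal E(\mu_\eps)\le C\mathcal E(\mu)$. Therefore
\[
\P\{\operatorname{dist}(u(I),A')\le\eps\}\ge\P\{Z_\eps>0\}\ge\frac{(\E Z_\eps)^2}{\E Z_\eps^2}\ge\frac c{\mathcal E(\mu)}.
\]
Let $\eps\to0$, using the compactness of $u(I)$ and $A'$, and then optimize over $\mu$.
\end{proof}

\subsection{Polar sets}

A Borel set $A$ is {\em polar} for $u$ if $\P\{u(D)\cap A\ne\emptyset\}=0$. Since $D$ is a countable union of compact sets, Theorems \ref{t-upper} and \ref{t-lower} give the following.

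\begin{cor}\label{c-polar}
Let $k=3$. A Borel set $A\subset\R^d$ is polar for $u$ if and only if $\Capa_{d-6}(A)=0$. In particular, points are polar if and only if $d\ge6$.
\end{cor}

\begin{obs}
For $\beta\ge0$, a set of finite $\mathcal H_\beta$ measure has zero capacity $\Capa_\beta$ (see \cite[Theorem 8.7]{Ma} for $\beta>0$). So, for $k=3$ and $d\ge6$, the hitting probability vanishes whenever the upper bound in \eqref{old} is finite. More generally, all Borel sets of $\sigma$-finite $\mathcal H_{d-6}$ measure are polar.
\end{obs}

The dimensions $k=1,2$ behave differently. Points are hit in the critical dimension $d=k$, and for $d>k$ there is no analogue of \eqref{new}.

\begin{prop}\label{p-no}
Let $k=1,2$, and let $I\subset D$ be compact with nonempty interior.
\begin{enumerate}
\item If $d\le k$, then $\P\{u(I)\supset[-N,N]^d\}>0$ for every $N>0$.
\item If $d>k$, there are no nonincreasing kernel $\kappa$ and constants $c,C$ such that
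\[
c\,\Capa_\kappa(A)\le\P\{u(I)\cap A\ne\emptyset\}\le C\,\Capa_\kappa(A)
\]
for all compact sets $A\subset[-1,1]^d$.
\end{enumerate}
\end{prop}

\begin{proof}
The Cameron-Martin space of $w$ contains $\cC_c^\infty(D;\R^d)$, which is dense in $\cS$. So the law of $w$ has full support in $\cS$. The same holds for $u=\Psi(w)$, because $\Psi$ is a homeomorphism.

Let $m=\min(d,k)$ and $R=N\sqrt d+1$. Let $\iota$ be an affine embedding of the closed unit ball of $\R^m$ into $I$. Let $\pi$ be the projection of $\R^d$ onto the first $m$ coordinates. Choose $\zeta\in\cS$ such that $\zeta(\iota(p))=(Rp,0)\in\R^m\times\R^{d-m}$ for $|p|\le1$. The event $\{\|u-\zeta\|_\infty<1\}$ has positive probability. On this event, for each $b\in[-N,N]^m$, the map
\[
p\mapsto p+\big(b-\pi u(\iota(p))\big)/R
\]
sends the unit ball into itself, and so it has a fixed point. Hence $u(I)$ meets $\{b\}\times[-1,1]^{d-m}$ for every such $b$. This proves the first statement.

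Let $d>k$ and suppose that $\kappa$ exists. We have just seen that $A_0=\{0\}\times[-1,1]^{d-k}$ is hit with positive probability. So $A_0$ carries a probability measure $\mu$ of finite $\kappa$-energy. For $r\le1$, partition $A_0$ into at most $Cr^{k-d}$ sets of diameter at most $r$. The Cauchy-Schwarz inequality gives $(\mu\otimes\mu)\{|a-b|\le r\}\ge cr^{d-k}$. Since $\kappa$ is nonincreasing, it follows that
\[
\int_0^1\kappa(t)\,t^{d-k-1}dt<\infty.
\]
On the other hand, by \eqref{ball}, the ball of diameter $r\le1$ centered at $0$ has $\kappa$-capacity at most $C\gamma(r)$. Testing with the uniform law on this ball, we get
\[
\frac1{\gamma(r)}\le Cr^{-d}\int_0^r\kappa(t)\,t^{d-1}dt.
\]
Multiply by $r^{d-k-1}$ and integrate. Fubini's theorem yields
\[
\int_0^1\frac{r^{d-k-1}}{\gamma(r)}dr\le C\int_0^1\kappa(t)\,t^{d-k-1}dt<\infty.
\]
But the integrand on the left is $1/r$ if $k=1$, and $1/(r\log(e+1/r))$ if $k=2$. This is a contradiction.
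\end{proof}

We end with a second application of Theorem \ref{t-crit}. Let $k\ge1$ and $\xi\in(0,1)$. Let $X=(X(x),x\in\R^k)$ be a fractional Brownian motion in $\R^d$ of index $\xi$. Its components are independent continuous centered Gaussian fields, with $X(0)=0$ and $\E(X^i(x)-X^i(y))^2=|x-y|^{2\xi}$.

\begin{cor}\label{c-fbm}
For every compact set $I\subset\R^k\setminus\{0\}$ there is $C$ such that, for all Borel sets $A\subset\R^d$,
\[
\P\{X(I)\cap A\ne\emptyset\}\le C\,\Capa_{d-k/\xi}(A).
\]
Consequently, $\P\{X(\R^k\setminus\{0\})\cap A\ne\emptyset\}=0$ if and only if $\Capa_{d-k/\xi}(A)=0$.
\end{cor}

\begin{proof}
For a box $I\subset(0,\infty)^k$ and compact $A\subset[-N,N]^d$, the lower bound $\P\{X(I)\cap A\ne\emptyset\}\ge c\,\Capa_{d-k/\xi}(A)$ is known (see \cite{BLX}). So it suffices to check the hypotheses of Theorem \ref{t-crit}, with $d_0$ so small that $0\notin K$.

Put $s=\xi+k/2$. Each component of $X$ has covariance
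\[
c_0\int_{\R^k}(e^{i\theta\cdot x}-1)(e^{-i\theta\cdot y}-1)|\theta|^{-2s}d\theta.
\]
Hence $[\,\cdot\,]_\xi$ is bounded on the Cameron-Martin unit ball, and Lemma \ref{l-scales} gives (iii).

For $\chi\in\cC_c^\infty(\R^k)$, the function $(-\Delta)^s\chi$ has Fourier transform $|\theta|^{2s}\hat\chi(\theta)$. It has integral zero and is bounded by a multiple of $(1+|y|)^{-k-2s}$. Suppose that $\chi(0)=0$ and put
\[
B_\chi=\frac1{c_0(2\pi)^k}\int_{\R^k}X(y)\,(-\Delta)^s\chi(y)\,dy.
\]
By Fourier inversion, $\E[X^i(x)B_\chi^j]=\delta_{ij}\chi(x)$. Gaussian integration by parts and the monotone class theorem show that $B_\chi$ is a score along $\chi$. Taking $\chi=1$ on $K$ gives (i).

For $\chi=\varphi_Q$, we may replace $X(y)$ by $X(y)-X(x_Q)$ in the integral. By scaling,
\[
|(-\Delta)^s\varphi_Q(y)|\le C2^{-n}\ell_n^{-2s}(1+|y-x_Q|/\ell_n)^{-k-2s}.
\]
Since $2s>1$, the integral over $K$ is bounded by
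\[
C\,4^{-n}\ell_n^{-2\xi}\,\Theta_Q(X)\int_{\R^k}(1+|y|)^{1-k-2s}dy\le C\,\Theta_Q(X).
\]
The integral over $\R^k\setminus K$ has $L^{2d}(\Omega)$ norm at most
\[
C2^{-n}\ell_n^k\int_{|y|\ge d_0/2}|y|^{\xi-k-2s}dy\le C2^{-n}.
\]
This proves (ii).
\end{proof}

\end{document}
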